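\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Parameter-free mass bounds for charmed baryons in a string model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charmed baryons are treated as a charm quark and a diquark joined by a rotating relativistic string. We eliminate all parameters of this model exactly. For any tension, end masses, intercept and additive constant, the three lowest levels confine every higher orbital level between two explicit power laws, with exponents $1/2$ and $2/3$. Every value in between is attained. The spin-averaged $F$ waves lie at $3087$--$3093$ MeV for $\Lambda_c$ and $3288$--$3294$ MeV for $\Xi_c$, up to the errors of the input masses. An attractive Coulomb term of any strength raises these upper limits by less than 1 MeV. We also bound the doublet splittings, the levels of baryons with a bad diquark, and the diquark mass differences.
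\end{abstract}

\maketitle

\section{Introduction}

Candidates for the $L=0,1,2$ levels are now known in the four families $\Lambda_c$, $\Xi_c$, $\Lambda_b$ and $\Xi_b$ \cite{PDG,LHCb17,LHCbP,LHCbD}. Searches for $\Lambda_c$ states have moved above 3 GeV \cite{LHCb26}, where the $F$ waves are expected. None has been established, so it is a good time to ask what a model predicts for them once its parameter freedom is fully counted.

In the diquark picture these baryons are two-body systems. Selem and Wilczek \cite{SW} joined the two bodies by a rotating string, as in the relativistic flux tube model \cite{LO}. Wang and Zhang \cite{WZ} solved this model numerically for charmed baryons. With the $P$ wave as input, their $\Lambda_c$ $D$ wave ranges from 2781 to 3043 MeV over the parameters they scan. They pair $\Lambda_c(2880)$ with $\Lambda_c(2940)$, which gives the former a spin that conflicts with experiment. For their chosen parameters they find the diquark mass relation $(ud)-[ud]>(us)-[us]$.

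Later work describes the data much better. Sonnenschein and Weissman \cite{SoW} added an intercept and a central mass and fitted the exact classical trajectory. Chen, Wei and Zhang \cite{CWZ} and Jia, Liu and Hosaka \cite{JLH} used an approximate formula in which $(M-m_Q)^2$ is linear in $L$. J.-K.~Chen \cite{JKC} discussed the concavity of trajectories and the exponents $1/2$ and $2/3$ of the relativistic and nonrelativistic regimes. Cuomo \emph{et al.} \cite{Cuomo} developed an effective theory for large spin. These treatments rest on fits or expansions. To our knowledge, none of them bounds a prediction over the whole parameter space.

In this paper we find the exact range of the predictions. The formula of Refs.~\cite{CWZ,JLH} turns out to be the optimal lower bound, and we obtain the optimal upper bound as well. Section~\ref{model} contains the model and the proofs. Section~\ref{numerical} applies the bounds to the data, and Section~\ref{summary} discusses their scope.

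\section{Diquark and String Model}
\label{model}

\subsection{Diquarks and mass splitting}

We write $[qq']$ for a good (spin 0) diquark and $(qq')$ for a bad (spin 1) diquark. The label 1 refers to the heavy quark and 2 to the diquark. The spin-averaged mass of a level is $M_L$. With a good diquark, each level with $L\ge1$ is a doublet of parity $(-1)^L$ and splitting $\delta_L$:
\begin{equation}
M_{J=L+1/2}=M_L+\frac{L\,\delta_L}{2L+1},\qquad
M_{J=L-1/2}=M_L-\frac{(L+1)\,\delta_L}{2L+1}.
\label{doublet}
\end{equation}
Reference \cite{WZ} takes $\delta_L=(2L+1)\mathcal K$ with constant $\mathcal K$. We instead identify $\delta_L$ with the precession frequency of the heavy quark spin.

Let the string rotate with angular velocity $\omega$, and let $\gamma_1$ be the Lorentz factor of the quark. A free spin undergoes Thomas precession at the rate $-(\gamma_1-1)\omega$ \cite{Buch,AOS}. Relative to this spin the string turns at the rate $\gamma_1\omega$. A coupling of the spin to the string, of first order in derivatives (compare Ref.~\cite{Cuomo}), adds a constant fraction $\lambda$ of that rate. Thus
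\begin{equation}
\delta_L=\omega\,[\,1-(1-\lambda)\gamma_1\,].
\label{spin}
\end{equation}
This semiclassical law, with arbitrary $\lambda$, is our model of the fine structure. The bounds on $M_L$ do not use it.

\subsection{The string model}

The string has tension $T$. Its ends have masses $0<m_i<\infty$ and speeds $v_i=\sin\theta_i$. Put $w=1/\omega$, $u_i=v_i^2$ and $c_i=\cos\theta_i=1/\gamma_i$. The force balance, energy and angular momentum of Refs.~\cite{SW,WZ} are
\begin{equation}
\frac{v_i}{c_i^2}=\frac{Tw}{m_i},\qquad
E=Tw\sum_i(\theta_i+\cot\theta_i),\qquad
\ell=\frac{Tw^2}{2}\sum_i(\theta_i+v_ic_i).
\label{string}
\end{equation}
As in Ref.~\cite{SoW}, we allow an intercept $a\ge0$ and an additive constant $C$, here of either sign:
\begin{equation}
M_L=C+E(\ell=L+a).
\label{mass}
\end{equation}
There are five parameters, $T,m_1,m_2,a,C$. The model of Ref.~\cite{WZ} is the case $a=C=0$.

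Let $D=w\,d/dw$. The force balance gives
\begin{equation}
D\theta_i=\frac{v_ic_i}{1+u_i},\qquad D\ln\gamma_i=\frac{u_i}{1+u_i}<\frac12 .
\label{Dgamma}
\end{equation}
Differentiating Eq.~(\ref{string}), we get
\begin{equation}
DE=Tw\sum_i g_i,\qquad D\ell=Tw^2\sum_i g_i,\qquad g_i=\theta_i+\frac{2v_ic_i}{1+u_i},
\end{equation}
so $dE/d\ell=\omega$. One more derivative and the inequality $\theta_i>v_ic_i$ give
\begin{equation}
0<Dg_i=\frac{v_ic_i(1-u_i)(3-u_i)}{(1+u_i)^3}<\frac{3v_ic_i}{1+u_i}<g_i .
\end{equation}
The index $n=D^2\ell/D\ell=2+\sum Dg_i/\sum g_i$ therefore satisfies
\begin{equation}
2<n<3 .
\label{index}
\end{equation}
For any $N>0$ we have $d(w^N)/d\ell=Nw^N/D\ell$, and $D$ applied to the logarithm of this gives $N-n$. Hence \emph{$w^2$ is strictly concave and $w^3$ is strictly convex in $\ell$}. Both vanish at $\ell=0$.

\subsection{Bounds on the orbital excitations}
\label{bounds}

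Take $M_0,M_1,M_2$ as given, and put $\Delta_1=M_1-M_0$, $\Delta_2=M_2-M_1$ and $r=\Delta_2/\Delta_1$. The power law of exponent $p$ through these three masses is
\begin{equation}
P_p(L)=M_0+\Delta_1\frac{(L+b_p)^p-b_p^p}{(1+b_p)^p-b_p^p},\qquad
\frac{(2+b_p)^p-(1+b_p)^p}{(1+b_p)^p-b_p^p}=r .
\label{power}
\end{equation}
The left side of the second equation increases from $2^p-1$ to 1 as $b_p$ runs from 0 to $\infty$. We assume $0.61<r<1$, as in the data, so $b_p>0$ exists and is unique for every $p$ used below. For $p=1/2$ the solution is
\begin{equation}
P_{1/2}(L)=M_0-x+\sqrt{x^2+kL},\qquad
k=\frac{\Delta_1\Delta_2(\Delta_1+\Delta_2)}{\Delta_1-\Delta_2},\qquad
x=\frac{k-\Delta_1^2}{2\Delta_1}.
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Every choice of $T,m_1,m_2,a,C$ that reproduces $M_0,M_1,M_2$ satisfies}
\begin{equation}
P_{1/2}(L)<M_L<P_{2/3}(L)\quad(L>2),\qquad b_{2/3}<a<b_{1/2}.
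\label{main}
\end{equation}
\emph{The angular velocity $\omega_L$ lies between $P_{1/2}'(L)$ and $P_{2/3}'(L)$ for $L=1,2,3,\dots$. For each $L>2$, every value in the interval for $M_L$ is attained.}

\medskip\noindent\emph{Proof.} Regard $L$ as continuous. The difference $h=M_L-P_p(L)$ vanishes at $L=0,1,2$. By Rolle's theorem, $h'=\omega-P_p'$ vanishes at some $\xi_1\in(0,1)$ and $\xi_2\in(1,2)$. Let $N=1/(1-p)$. Then $(P_p')^{-N}=K(L+b_p)$ with a constant $K>0$. For $L\ge0$ the function
\begin{equation}
G(L)=K(L+b_p)-w^N
\end{equation}
has the same sign as $h'$.

For $p=1/2$ we have $N=2$, so $G$ is strictly convex on $L\ge-a$. It is negative between $\xi_1$ and $\xi_2$ and positive outside. Thus $h'>0$ for $L\ge2$, and $h>0$ for $L>2$. Also $h'(1)<0$, and $G(-a)=K(b_{1/2}-a)>0$. For $p=2/3$ we have $N=3$, so $G$ is strictly concave and all these signs are reversed. This proves the inequalities.

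To show that the interval is filled, start from any $T,m_1,m_2$. The change $m_i\to\rho m_i$, $T\to\rho^2\sigma T$ turns $E(\ell)$ into $\rho E(\sigma\ell)$. Consider the shape
\begin{equation}
\phi_\sigma(\ell)=\frac{E(\sigma\ell)-E(0)}{E(\sigma)-E(0)} .
\end{equation}
By Eq.~(\ref{string}) it tends to $\ell^{2/3}$ as $\sigma\to0$ (slow ends) and to $\ell^{1/2}$ as $\sigma\to\infty$ (fast ends). It is therefore continuous on $0\le\sigma\le\infty$.

For each $\sigma$, $w^2$ is increasing and concave, so $\omega$ is strictly log-convex. The gap $\phi_\sigma(\ell+1)-\phi_\sigma(\ell)$ is an integral of translates of $\omega$, and is strictly log-convex too. The ratio of the first two gaps thus increases strictly with $a$. At $a=0$ it is at most $2^{2/3}-1$, because $w^3/\ell$ is nondecreasing and $E$ is therefore concave in $\ell^{2/3}$. It tends to 1 as $a\to\infty$, because $w^2/\ell$ is nonincreasing.

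So exactly one $a(\sigma)$ gives the ratio $r$, and it is continuous in $\sigma$. Choose $\rho$ and $C$ to match $\Delta_1$ and $M_0$. Then $M_L$ is continuous in $\sigma$, with limits $P_{2/3}(L)$ and $P_{1/2}(L)$ at the two ends. \hfill$\square$

\medskip
The inequalities hold in particular for $C=0$. The freedom in $C$ is needed only to fill the interval. Along the family just constructed, $\rho$ takes every positive value. Hence, when $C$ is free, three levels put no restriction on the diquark mass.

Next consider the doublets. The force balance gives
\begin{equation}
\gamma_1^2=\tfrac12+\tfrac12\sqrt{1+4T^2w^2/m_1^2}.
\end{equation}
So $\gamma_1$ is increasing and concave in $w^2$, and hence strictly concave in $L$. If $\delta_1<\omega_1$, as in all the data, Eq.~(\ref{spin}) forces $\lambda<1$. Then $\delta_L/\omega_L$ is strictly decreasing and strictly convex, which gives
\begin{equation}
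\delta_2<\frac{\omega_2}{\omega_1}\,\delta_1,\qquad
\frac{2\delta_2}{\omega_2}-\frac{\delta_1}{\omega_1}<\frac{\delta_3}{\omega_3}<\frac{\delta_2}{\omega_2}.
\label{fine}
\end{equation}
Since Theorem 1 bounds each $\omega_L$, these relations contain no free parameter.

\subsection{The Coulomb term}

One-gluon exchange adds a short-range attraction. We include it as an instantaneous potential $-\alpha/R$, where $R=wV$ is the length of the string and $V=v_1+v_2$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $\alpha>0$ and all other parameters that reproduce $M_0,M_1,M_2$,}
\begin{equation}
M_L<P_{17/25}(L)\qquad(L>2).
\end{equation}
\emph{The bound $M_L>P_{1/2}(L)$ also holds if $T/\gamma_i\ge3\alpha/R^2$ at both ends in the ground state.}

\medskip\noindent\emph{Proof.} By the sign argument in Theorem 1, it suffices to show that $n<25/8$ always, and that $n>2$ under the stated condition. Minus the Lagrangian of rigid rotation is
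\begin{equation}
f=\sum_i\big[m_ic_i+TwA(v_i)\big]-\frac{\alpha}{wV},\qquad A(v)=\int_0^v\sqrt{1-s^2}\,ds .
\label{routh}
\end{equation}
It is strictly concave in $(v_1,v_2)$, and the force balance is its unique maximum, which is interior. Call the maximum value $F$, and let primes denote derivatives in $\tau=\ln w$. Then $F=E-\ell/w$ and $\ell=wF'$. It follows that $dE/d\ell=\omega$ and
\begin{equation}
D\ell=w(F'+F''),\qquad n=2+\frac{F'''-F'}{F'+F''}.
\end{equation}

Define $X_i=Twc_i$ and $Y=\alpha/(wV^2)$. Write
\begin{equation}
v_i'=v_i\eta_i,\qquad \eta_i=c_i^2\zeta_i,\qquad \kappa=\frac{v_1\eta_1+v_2\eta_2}{V},\qquad \beta=1+2\kappa .
\end{equation}
The force balance is $m_iv_i/c_i=X_i+Y$. Its derivative gives
\begin{equation}
\zeta_i=\frac{X_i-\beta Y}{(1+u_i)X_i+Y}.
\label{zeta}
\end{equation}
Thus $\zeta_i$ is a weighted mean of $1/(1+u_i)$ and $-\beta$. If $\kappa\le-1/3$, then $-\beta\ge-1/3$, both $\eta_i$ exceed $-1/3$, and so does $\kappa$. This contradiction shows that $\beta>1/3$. Therefore
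\begin{equation}
-\beta<\zeta_i<\frac1{1+u_i},\qquad \frac13<\beta<3 .
\end{equation}

Since $f$ is stationary in the $v_i$, we have, with repeated indices summed,
\begin{equation}
F'=f_\tau,\qquad F''=f_{\tau\tau}+f_{\tau i}v_i',\qquad
F'''=f_{\tau\tau\tau}+3f_{\tau\tau i}v_i'+3f_{\tau ij}v_i'v_j'+f_{ijk}v_i'v_j'v_k' .
\end{equation}
The partial derivatives are
\begin{gather}
f_{\tau\tau\tau}=f_\tau,\qquad f_\tau+f_{\tau\tau}=2Tw\sum_iA(v_i),\qquad
f_{\tau i}=X_i-Y,\qquad f_{\tau\tau i}=X_i+Y,\nonumber\\
f_{\tau ij}=-\delta_{ij}\frac{X_iv_i}{c_i^2}+\frac{2Y}{V},\qquad
f_{ijk}=-\delta_{ij}\delta_{jk}\frac{4X_i+3Y}{c_i^4}+\frac{6Y}{V^2},
\end{gather}
where the force balance was used in the last one. With $B_i=A(v_i)/(v_ic_i)\ge1$ we obtain
\begin{align}
F'+F''&=\sum_iv_i\big[2B_iX_i+\eta_i(X_i-Y)\big],\label{den}\\
F'''-F'&=\sum_iv_i\eta_i\Big\{X_i\big[3-u_i\zeta_i(3+4\zeta_i)\big]+Y\big[\tfrac32(1+\beta^2)-3u_i\zeta_i^2\big]\Big\}.\label{num}
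\end{align}
The first quantity is positive, because $f_{\tau i}v_i'=-f_{ij}v_i'v_j'\ge0$.

Now $F'''-F'-\frac98(F'+F'')=\sum_iv_iZ_i$, where, dropping the index,
\begin{equation}
Z=X\Big[\tfrac{15}{8}\eta-uc^2\zeta^2(3+4\zeta)-\tfrac94B\Big]+Y\eta\Big[\tfrac{21}{8}+\tfrac32\beta^2-3u\zeta^2\Big].
\end{equation}
We show that $Z<0$ at each end.

(i) Let $\zeta\ge0$. Then $0\le\eta\le\zeta<1$, and Eq.~(\ref{zeta}) gives $Y/X\le(1-\eta)/(\eta+\beta)$. So
\begin{equation}
\frac ZX\le\frac{15}{8}\eta-\frac94+\eta(1-\eta)\,\frac{21/8+3\beta^2/2}{\eta+\beta}.
\end{equation}
The right side is convex in $\beta$. Its values at $\beta=3$ and $\beta=1/3$ are
\begin{equation}
-\frac{3(19\eta^2-26\eta+9)}{4(\eta+3)},\qquad -\frac{11\eta^2-14\eta+9}{4(3\eta+1)} .
\end{equation}
Both quadratics have negative discriminant, so $Z<0$.

(ii) Let $\zeta=-t$ with $0<t\le1$. The first bracket in $Z$ is negative, since $uc^2t^2(4t-3)\le1/4$. Because $t<\beta$, the second bracket exceeds $21/8-3t^2/2>0$. As $\eta<0$, we get $Z<0$.

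(iii) Let $\zeta=-t$ with $t>1$. Then $\beta>1$ and $\kappa>0$, so the other end $j$ has $\zeta_j>0$. Hence $X_j>\beta Y>X$, end $j$ is the slower one, and $\kappa<v_j/V<1/2$. So $1<t<\beta<2$. Equation (\ref{zeta}) gives $X\le(\beta-t)Y/(1+t)$, and therefore
\begin{equation}
c<\frac{X}{X_j}<\frac{1-t/\beta}{1+t}<\frac14,\qquad c^2tY<c^2X_j<cX<\frac X4 .
\end{equation}
The first term of $Z$ is below $X(\frac{20}{16}-\frac94)=-X$. The second is below $\frac X4(6-\frac{21}8)=\frac{27}{32}X$. Again $Z<0$, and $n<25/8$ is proved.

The condition in the theorem reads $X_i\ge3Y$. It persists at higher $L$, since $D\ln(X_i/Y)=2+2\kappa-u_i\zeta_i>0$. It implies $\zeta_i>0$ and $\beta>1$. In Eq.~(\ref{num}) the first bracket is then at least $(3-u_i)/(1+u_i)^2$, and the second is at least $3-3u_i$. Hence $n>2$. \hfill$\square$

\medskip
The constant $25/8$ is close to optimal. For slow ends, Eqs.~(\ref{zeta}), (\ref{den}) and (\ref{num}) reduce to $n=2+3\zeta(1+\zeta-\zeta^2)/(1+2\zeta)$, which is $3.069$ at $\zeta=3/4$.

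\subsection{Dependence on the diquark mass}

Return to $\alpha=0$. Vary $m=m_2$ at fixed $T$, $m_1$, $C$ and $a>0$. Equation (\ref{routh}) gives $\partial M_L/\partial m=1/\gamma_2$. Put $H_i=Tw^2DA(v_i)>0$. Holding $\ell=Tw^2\sum A(v_i)$ fixed, we find
\begin{equation}
0<\frac{\partial\ln w}{\partial\ln m}=\frac{H_2}{2\ell+H_1+H_2}<1 .
\end{equation}
The factor $\gamma_2$ depends only on $Tw/m$, so Eq.~(\ref{Dgamma}) yields $0<-\partial\ln\gamma_2/\partial\ln m<1/2$. Thus \emph{$M_L$ is strictly convex in $m$ and strictly concave in $m^{3/2}$}.

Along this variation $dM_L/dM_0=\gamma_2(0)/\gamma_2(L)$. For $L>0$, Eq.~(\ref{Dgamma}) and the concavity of $w^2$ give
\begin{equation}
1<\frac{\gamma_2(L)}{\gamma_2(0)}<\Big(\frac{w_L}{w_0}\Big)^{1/2}<\Big(\frac{L+a}{a}\Big)^{1/4}.
\end{equation}
If a heavier diquark raises the ground state by $d$, its levels $\widetilde M_L$ therefore satisfy
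\begin{equation}
\Big(\frac{b_{2/3}}{L+b_{2/3}}\Big)^{1/4}d<\widetilde M_L-M_L<d ,
\label{bad}
\end{equation}
where we used $a>b_{2/3}$ from Theorem 1.

\section{Numerical Results}
\label{numerical}

All numbers below are direct evaluations of the formulas above. No fit is made.

\subsection{$\Lambda_c$ and $\Xi_c$ with good diquark}

We use the usual doublets: $\Lambda_c(2595,2625)$ and $\Lambda_c(2860,2880)$; $\Xi_c(2790,2815)$ and $\Xi_c(3055,3080)$; $\Lambda_b(5912,5920)$ and $\Lambda_b(6146,6152)$; $\Xi_b(6087,6095)$ and $\Xi_b(6327,6333)$. Several of their spins are assigned and not yet measured. The masses are those compiled in Ref.~\cite{JLH}, with the excited $\Xi_b$ states from Refs.~\cite{LHCbP,LHCbD}. Table~\ref{good} lists the inputs and the bounds.

\begin{table}[h]
\begin{tabular}{c|cccc}
\hline\hline
 & $\Lambda_c^+$ & $\Xi_c^+$ & $\Lambda_b^0$ & $\Xi_b^0$\\
\hline
$M_0$ & 2286.5 & 2467.9 & 5619.6 & 5791.9\\
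$M_1$ & 2616.2 & 2808.4 & 5917.3 & 6092.7\\
$M_2$ & 2871.4 & 3068.7 & 6150.0 & 6330.5\\
$\delta_1,\ \delta_2$ & 35.9, 25.5 & 24.7, 21.3 & 7.72, 6.34 & 8.12, 5.41\\
\hline
$b_{1/2}$ & 1.060 & 0.975 & 1.134 & 1.227\\
$b_{2/3}$ & 0.456 & 0.404 & 0.502 & 0.560\\
$b_{17/25}$ & 0.411 & 0.361 & 0.454 & 0.508\\
\hline
$M_3$ & 3087.3--3093.2 & 3287.8--3294.2 & 6347.7--6352.8 & 6533.5--6538.4\\
$M_4$ & 3278--3294 & 3481--3498 & 6523--6537 & 6714--6727\\
limit on $M_3$, any $\alpha$ & 3093.8 & 3294.9 & 6353.3 & 6538.9\\
limit on $M_4$, any $\alpha$ & 3296 & 3500 & 6538 & 6729\\
\hline
$\omega_1$ & 280.2--283.1 & 286.6--289.9 & 254.9--257.4 & 259.7--262.0\\
$\omega_2$ & 232.3--235.4 & 236.2--239.6 & 212.4--215.0 & 217.7--220.2\\
$\omega_3$ & 201.7--210.1 & 204.3--213.4 & 184.9--192.2 & 190.2--197.3\\
limit on $\delta_2$ & 30.2 & 20.6 & 6.5 & 6.9\\
$\delta_3$ & 18--23 & $<18.4$ & 5.3--5.7 & 3.4--4.9\\
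$1F,\ 5/2^-$ & 3074--3083 & (3278--3284) & 6344--6350 & 6531--6536\\
$1F,\ 7/2^-$ & 3095--3103 & (3296--3302) & 6350--6355 & 6535--6541\\
\hline\hline
\end{tabular}
\caption{Inputs and bounds, in MeV except for the dimensionless $b_p$. All limits are upper limits, and $\alpha=0$ unless stated. Central input values are used. The entries in parentheses take $\delta_3=18$ MeV, near its limit.}
\label{good}
\end{table}

The whole parameter space moves each $F$ wave by only 5 to 6 MeV. Input errors propagate approximately as $dM_3=0.2\,dM_0-1.4\,dM_1+2.2\,dM_2$. The largest comes from $\Lambda_c(2860)$ and shifts the $\Lambda_c$ interval by ${}^{+2}_{-5}$ MeV. It also changes $\delta_3$ by several MeV.

The $3.2$ GeV enhancement in $D^0p$ has been considered as a $1F$ candidate. It lies more than 100 MeV above our upper limit on $M_3$. This agrees with the recent LHCb measurement of spin $3/2$ for $\Lambda_c(3260)$ \cite{LHCb26}.

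In all four families $b_{2/3}>0.4$. The model of Ref.~\cite{WZ}, which has $a=0$, therefore cannot reproduce the three levels for any parameters. Its pairing of $\Lambda_c(2880)$ and $\Lambda_c(2940)$ needs $\delta_2=58$ MeV, whereas Eq.~(\ref{fine}) requires $\delta_2<\delta_1=35.9$ MeV. The observed doublet $\Lambda_c(2860,2880)$, with $J^P=3/2^+,5/2^+$ \cite{LHCb17}, obeys the bound.

The limit on $\delta_2$ can be tested now. It holds for $\Lambda_c$, $\Lambda_b$ and $\Xi_b$. For $\Xi_c$ the central value exceeds it by 0.7 MeV, about the size of the experimental error. For that family we quote only $\delta_3<\delta_1\omega_3/\omega_1$. In $\Lambda_c(1F)$ we find the $7/2^-$ state above the $5/2^-$ state. This agrees with Ref.~\cite{CWZ} (3092 and 3075 MeV) and differs from the inverted order of Ref.~\cite{EFG} (3078 and 3097 MeV).

\subsection{$\Sigma_c$, $\Xi_c'$ and $\Omega_c$ with bad diquark}

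Here we assume that each baryon shares $T,m_1,a,C$ with a reference family. The reference is $\Lambda_c$ for $\Sigma_c$, and $\Xi_c$ for $\Xi_c'$ and $\Omega_c$. Equation (\ref{bad}), with the spin-averaged ground states from Ref.~\cite{PDG}, gives Table~\ref{badtab}. These intervals are not claimed to be optimal. They contain five of the six values that Ref.~\cite{WZ} obtained from an assumed linear trajectory, and exclude its $\Sigma_c$ $D$ wave.

\begin{table}[h]
\begin{tabular}{c|ccc}
\hline\hline
 & $\Sigma_c$ & $\Xi_c'$ & $\Omega_c$\\
\hline
$M_0$ & 2496.9 & 2622.8 & 2742.3\\
$M_1$ & 2774--2827 & 2922--2963 & 3009--3083\\
$M_2$ & 3010--3082 & 3168--3224 & 3244--3343\\
\hline
$M_1,\ M_2$ of Ref.~\cite{WZ} & 2815, 3100 & 2926, 3201 & 3036, 3302\\
\hline\hline
\end{tabular}
\caption{Spin-averaged masses with a bad diquark, in MeV.}
\label{badtab}
\end{table}

\subsection{Diquark masses}

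Suppose, following Ref.~\cite{WZ}, that $\Lambda_c,\Xi_c,\Sigma_c,\Xi_c'$ differ only in the diquark mass. Call their ground-state masses $x_1<x_2<x_3<x_4$, and regard $m$ as a function of the ground-state mass $x$. The quantity of interest is
\begin{equation}
Q=\frac{(ud)-[ud]}{(us)-[us]}=\frac{m(x_3)-m(x_1)}{m(x_4)-m(x_2)} .
\end{equation}
Since $m(x)$ is strictly concave, its chord over $[x_1,x_3]$ is steeper than its chord over $[x_2,x_4]$. This bounds $Q$ from below.

For an upper bound, replace the strictly convex function $m^{3/2}$ by the straight line through its values at $x_1$ and $x_3$. The line is proportional to $x-x_1+e$ with $e\ge0$. It lies above $m^{3/2}$ at $x_2$ and below it at $x_4$, so the replacement increases $Q$. Further, $(s+e)^{2/3}$ is convex as a function of $s^{2/3}$, so the resulting ratio is largest at $e=0$. Therefore
\begin{equation}
\frac{x_3-x_1}{x_4-x_2}<Q<\frac{(x_3-x_1)^{2/3}}{(x_4-x_1)^{2/3}-(x_2-x_1)^{2/3}},
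\qquad\text{that is,}\qquad 1.35<Q<2.17 .
\end{equation}
Reference \cite{WZ} found $Q>1$ for particular parameters; its masses give $Q=1.56$. The two-sided bound holds for every tension, charm mass, intercept $a>0$ and additive constant.

The hypothesis of common parameters is only approximate. By Eq.~(\ref{bad}) it makes $\Delta_1$ smaller for $\Xi_c$ than for $\Lambda_c$, while the measured gap is 11 MeV larger. This caveat applies to $Q$ and to Table~\ref{badtab}. It does not affect Table~\ref{good}, where each family has its own parameters.

\section{Summary and Discussion}
\label{summary}

For a rotating string with massive ends, $\omega^{-2}$ is concave and $\omega^{-3}$ is convex in the angular momentum. From this we obtained the exact range of every higher orbital mass allowed by the three lowest ones. For the $F$ waves of $\Lambda_c$, $\Xi_c$, $\Lambda_b$ and $\Xi_b$ the range is 5 to 6 MeV wide. A Coulomb attraction of any strength raises its upper edge by less than 1 MeV. We also bounded the doublet splittings and replaced the diquark relation $Q>1$ by $1.35<Q<2.17$.

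These bounds remove the parameter uncertainty, but not the error of the model itself. They leave out any dependence of the intercept on $L$, nearby decay thresholds and the internal structure of the diquark. As a rough guide, Theorem 1 applied to the light states $\Lambda(1116)$, $\Lambda(1520)$ and $\Lambda(1820)$, without spin averaging, places the $7/2^-$ state at 2071--2079 MeV. It is observed at 2090--2110 MeV \cite{PDG}.

The $F$-wave predictions for heavy baryons are still untested. If a spin-averaged mass is found outside its interval, no readjustment of the five parameters can account for it. If it is found above the limit of Theorem 2, no Coulomb attraction can account for it either.

\begin{thebibliography}{99}
\bibitem{PDG} Particle Data Group, S.~Navas \emph{et al.}, Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{LHCb17} LHCb Collaboration, JHEP \textbf{05} (2017) 030, arXiv:1701.07873.
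\bibitem{LHCbP} LHCb Collaboration, arXiv:2307.13399.
\bibitem{LHCbD} LHCb Collaboration, arXiv:2110.04497.
\bibitem{LHCb26} LHCb Collaboration, arXiv:2612.08220.
\bibitem{SW} A.~Selem and F.~Wilczek, arXiv:hep-ph/0602128.
\bibitem{LO} D.~LaCourse and M.~G.~Olsson, Phys. Rev. D \textbf{39}, 2751 (1989).
\bibitem{WZ} Q.-W.~Wang and P.-M.~Zhang, arXiv:0810.5609.
\bibitem{SoW} J.~Sonnenschein and D.~Weissman, arXiv:1408.0763.
\bibitem{CWZ} B.~Chen, K.-W.~Wei and A.~Zhang, Eur. Phys. J. A \textbf{51}, 82 (2015), arXiv:1406.6561.
\bibitem{JLH} D.~Jia, W.-N.~Liu and A.~Hosaka, arXiv:1907.04958.
\bibitem{JKC} J.-K.~Chen, arXiv:2102.07993 and arXiv:2302.06794.
\bibitem{Cuomo} G.~Cuomo, S.~Dubovsky, G.~Hern\'andez-Chifflet, A.~Monin and S.~Zare, arXiv:2412.08691.
\bibitem{Buch} W.~Buchm\"uller, Phys. Lett. B \textbf{112}, 479 (1982).
\bibitem{AOS} T.~J.~Allen, M.~G.~Olsson and J.~R.~Schmidt, arXiv:hep-ph/0309223.
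\bibitem{EFG} D.~Ebert, R.~N.~Faustov and V.~O.~Galkin, Phys. Rev. D \textbf{84}, 014025 (2011), arXiv:1105.0583.
\end{thebibliography}

\end{document}
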